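# A short proof of the Friedrich–Schmidt discrete-to-continuum theorem for brittle crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich and Schmidt proved that, for small displacements, the energy of a triangular lattice with Lennard-Jones-type bonds Γ-converges to a linearized Griffith energy. We give a short proof in which both Γ-inequalities rest on one computation with the finite differences of a fixed function. No compactness, lower semicontinuity or density theorem for $SBV$ is used, and no crack curves are constructed. The Dirichlet condition and the possibly infinite orientation penalty are included. We also show that the recovery statement holds precisely when the end points of the Dirichlet boundary form a set of length zero, a condition left implicit in the original.

## 1. The theorem

### 1.1 Setting and statement

The setting is that of [FS]. Let $v_1,v_2\in\mathbb R^2$ be unit vectors at angle $\pi/3$, and put
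$$L=\mathbb Zv_1+\mathbb Zv_2,\qquad V=\{v_1,v_2,v_2-v_1\},\qquad \kappa=2/\sqrt3 .$$
*Atoms* are points of $\varepsilon L$. *Bonds* are pairs of atoms $(x,x+\varepsilon v)$ with $v\in V$. *Triangles* are the closed equilateral triangles of side $\varepsilon$ with vertices in $\varepsilon L$. For an $\mathbb R^2$-valued map $u$ write
$$\Delta_h^vu(x)=\frac{u(x+hv)-u(x)}{\sqrt h}.$$
We call $\Delta^v_\varepsilon u(x)$ the *strain* of the bond $(x,x+\varepsilon v)$.

Let $\Omega\subset\tilde\Omega$ be bounded Lipschitz domains, and let $D$ be the closure of $\tilde\Omega\setminus\Omega$. A bond is *in* $\Omega$ if both its ends are. A discrete displacement is a map $u:\varepsilon L\cap\tilde\Omega\to\mathbb R^2$. Its piecewise affine interpolation $\tilde u$ is defined on the union $\tilde\Omega_\varepsilon$ of the triangles contained in $\tilde\Omega$. An atom $x\in\tilde\Omega$ is *clamped* if $\operatorname{dist}(x,D)\le\varepsilon$. For $g\in W^{1,\infty}(\tilde\Omega)$, let $\mathcal A_g$ be the set of discrete displacements that equal $g$ at all clamped atoms.

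Let $W:[0,\infty)\to[0,\infty]$ be continuous and vanish exactly at $1$. Assume that $W$ is $C^2$ near $1$ with $W''(1)=\alpha>0$, and that $W(r)\to\beta\in(0,\infty)$ as $r\to\infty$. Of the penalty $\chi:\mathbb R^{2\times2}\to[0,\infty]$ in [FS] we only use that it vanishes near $\mathrm{Id}$ and near infinity. The rescaled energies of the deformation $\mathrm{id}+\sqrt\varepsilon u$ are
$$\mathcal E_\varepsilon(u)=\varepsilon\sum_{\text{bonds in }\Omega}W\big(|v+\Delta_\varepsilon^vu(x)|\big),\qquad
\mathcal E^\chi_\varepsilon(u)=\mathcal E_\varepsilon(u)+\varepsilon\sum_{T\subset\Omega}\chi\big(\mathrm{Id}+\sqrt\varepsilon\,\nabla\tilde u|_T\big),$$
where $T$ runs over triangles.

The space $SBV^2$ consists of the $\mathbb R^2$-valued $SBV$ functions with $\nabla u\in L^2$ and $\mathcal H^1(J_u)<\infty$. Discrete displacements *converge* to $u\in SBV^2(\tilde\Omega)$, written $u_\varepsilon\to u$, if

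* **(C1)** $1_{\tilde\Omega_\varepsilon}\tilde u_\varepsilon\to u$ in $L^1(\tilde\Omega)$, and
* **(C2)** $\nabla\tilde u_\varepsilon$ is bounded in $L^2$ outside a family of $O(1/\varepsilon)$ triangles.

The limit energy is
$$\mathcal E(u)=\kappa\sum_{v\in V}\Big(\int_\Omega\frac\alpha2\,(v\cdot\nabla u\,v)^2\,dx+\beta\int_{J_u}|v\cdot\nu_u|\,d\mathcal H^1\Big).$$
This is the functional of [FS]: if $G$ has symmetric part $e$, then $\frac\alpha2\sum_v(v\cdot Gv)^2=\frac{3\alpha}{16}\big(2|e|^2+(\operatorname{tr}e)^2\big)$, which is their $Q(e)$.

Finally, let
$$Z=(D\cap\partial\Omega)\setminus\tilde\Omega .$$
This is the set of end points of the Dirichlet boundary $\partial\Omega\cap\tilde\Omega$. For the bar under tension in [FS] it consists of the four corners.

**Theorem** ([FS, Theorem 2.2]).

(i) *If $(g_\varepsilon)$ is bounded in $W^{1,\infty}(\tilde\Omega)$, $u_\varepsilon\in\mathcal A_{g_\varepsilon}$ and $u_\varepsilon\to u\in SBV^2(\tilde\Omega)$, then $\liminf_{\varepsilon\to0}\mathcal E_\varepsilon(u_\varepsilon)\ge\mathcal E(u)$.*

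(ii) *Let $\mathcal H^1(Z)=0$. If $u\in SBV^2(\tilde\Omega)$, $g\in W^{1,\infty}(\tilde\Omega)$ and $u=g$ on $\tilde\Omega\setminus\Omega$, then there are $u_\varepsilon\in\mathcal A_g$ with $u_\varepsilon\to u$ and $\mathcal E_\varepsilon^\chi(u_\varepsilon)\to\mathcal E(u)$.*

The condition $\mathcal H^1(Z)=0$ is not stated in the arXiv version of [FS], to which we refer throughout. Section 5 shows that (ii) is false whenever the condition fails. Thus we prove the original statement for every pair of domains for which it is true. The proof of the Theorem occupies Sections 2–4 and does not use Section 5.

### 1.2 Previous work

The only complete proof of the Theorem that I know is the original one.

* Its lower bound classifies the broken triangles, builds three discontinuous interpolations with explicit cracks, and bounds $W$ from below by subadditive functions. It then applies Ambrosio's compactness and lower semicontinuity theorems [A]. The bulk term is treated separately.
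* Its upper bound uses truncation, the Cortesani–Toader density theorem [CT], an adaptation of [Gi] for the boundary values, a surgery that removes small jumps, and a count of the bonds crossing a segment.

Friedrich and Seutter [FSe] also use discontinuous interpolations and $SBV$ semicontinuity in their antiplane evolution model. Related lattice energies have been treated by slicing [Ch, BG] and by integral representation [BBC]. It is remarked in [FS] that slicing could also give the lower bound for the crack energy.

We borrow two classical ideas. The first is Gobbino's [Go], developed with Mora [GM]: study finite-difference integrals, and compare many steps of length $\varepsilon$ with one step of fixed length. Our Lemma 1 is a version of their pointwise convergence results. The second is averaging over translations of the lattice, as in [AFG, Proposition 4.4]. Moving a Lipschitz boundary along a transversal vector field is also a standard device.

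### 1.3 What is new

1. **The lower bound** follows from Lemma 1, Fatou's lemma and an elementary statement about finite sums (Lemma 2). The corresponding lemma in [GM] concerns monotone convex–concave functions of $|z|$. Ours needs no such structure, which matters because $W(|v+z|)$ has none of it. Bulk and surface terms are obtained together, without a semicontinuity theorem.
2. **The upper bound** samples an $SBV^2$ function without smoothing it or its jump set. Averaging alone cannot do this, because a single moderately strained triangle may have infinite energy. A greedy rule, which detaches one atom at a time, removes this obstacle (Lemma 6). It makes the density theorem and the surgery unnecessary.
3. **The exact condition** on the Dirichlet boundary is identified (Proposition 7).

No lemma of [FS] is used. We do not discuss the cleavage problem or the magnetic variant also studied there.

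## 2. Preliminaries

We use three textbook facts, each about a single function [AFP, Chapter 3].

**(S1) Slicing.** Let $u\in SBV^2(\mathbb R^2)$ and $|v|=1$. For a.e. $y\in v^\perp$, the function $t\mapsto u(y+tv)$ lies in $SBV^2(\mathbb R)$. Its approximate derivative is $\nabla u(y+tv)v$, and its jump set is $J_y=\{t:y+tv\in J_u\}$. For bounded Borel $\varphi$,
$$\int_{v^\perp}\sum_{t\in J_y}\varphi(y+tv)\,dy=\int_{J_u}\varphi\,|v\cdot\nu_u|\,d\mathcal H^1 .$$

**(S2) Extension by zero.** An $SBV^2$ function on a bounded Lipschitz domain, extended by zero, lies in $SBV^2(\mathbb R^2)$.

**(S3) Change of variables.** Let $\Phi$ be a smooth diffeomorphism of $\mathbb R^2$ that is the identity outside a compact set. If $w\in SBV^2(\mathbb R^2)$, then $w\circ\Phi\in SBV^2(\mathbb R^2)$. Its gradient is $(\nabla w\circ\Phi)\nabla\Phi$, and its jump set is $\Phi^{-1}(J_w)$, with normal parallel to $\nabla\Phi^T(\nu_w\circ\Phi)$.

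We extend each $g\in W^{1,\infty}(\tilde\Omega)$ to a compactly supported Lipschitz function on $\mathbb R^2$, with Lipschitz constant at most $C\|g\|_{W^{1,\infty}}$.

### Finite-difference functionals

Let $q\ge0$ be a quadratic form on $\mathbb R^2$, and let $0<b<\infty$. A *potential of type* $(q,b)$ is a Borel function $f:\mathbb R^2\to[0,\infty]$ with $f(0)=0$ and
$$f(z)=q(z)+o(|z|^2)\quad(z\to0),\qquad f(z)\to b\quad(|z|\to\infty).$$
We need two examples:

* $W_v(z)=W(|v+z|)$ has type $\big(\frac\alpha2(v\cdot z)^2,\beta\big)$, since $|v+z|=1+v\cdot z+O(|z|^2)$.
* $m(z)=\min\{|z|^2,1\}$ has type $(|z|^2,1)$. Every bounded potential is at most $Cm$.

Given potentials $f_v$ of types $(q_v,b_v)$, $v\in V$, define measures in $A\subset\mathbb R^2$ by
$$F_h(u,A)=\frac\kappa h\sum_v\int_Af_v(\Delta_h^vu)\,dx\qquad(h>0),$$
$$F_0(u,A)=\kappa\sum_v\Big(\int_Aq_v(\nabla u\,v)\,dx+b_v\int_{J_u\cap A}|v\cdot\nu_u|\,d\mathcal H^1\Big).$$
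When all $f_v$ equal $m$, we write $M_h$ and $M_0$.

### Lattice functions

Extend discrete displacements to all of $\varepsilon L$, by zero unless they are already defined there. Let $H$ be the Voronoi hexagon of $L$ at the origin, so that $|H|=1/\kappa$. Let $\bar u$ be the function equal to $u(x)$ on the *cell* $x+\varepsilon H$ of each atom $x$. Then
$$F_\varepsilon(\bar u,x+\varepsilon H)=\varepsilon\sum_vf_v(\Delta_\varepsilon^vu(x)).\tag{1}$$
The convergence conditions can be rewritten as follows:
$$\text{(C1)}\iff\|\bar u_\varepsilon-u\|_{L^1(\tilde\Omega_\varepsilon)}\to0,\tag{2}$$
$$\text{(C2)}\iff N_\varepsilon(u_\varepsilon):=\sum_{T\subset\tilde\Omega}\min\Big\{\varepsilon,\int_T|\nabla\tilde u_\varepsilon|^2\Big\}\ \text{ is bounded}.\tag{3}$$
For (2), note that $\|\tilde u_\varepsilon-c\|_{L^1(T)}$ and $\|\bar u_\varepsilon-c\|_{L^1(T)}$ are equivalent norms of the three vertex values of $u_\varepsilon-c$, with absolute constants. Take for $c$ the mean of $u$ on $T$, and recall that these piecewise means converge to $u$ in $L^1$. For (3), take as exceptional the triangles on which the minimum equals $\varepsilon$.

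The edges of $T$ have strains $z_v=\sqrt\varepsilon\,\nabla\tilde u|_T\,v$. So the term of $N_\varepsilon$ belonging to $T$ is comparable to $\varepsilon\sum_vm(z_v)$. For $U\Subset\tilde\Omega$ and small $\varepsilon$, this gives
$$C^{-1}M_\varepsilon(\bar u,U)\le N_\varepsilon(u)\le CM_\varepsilon(\bar u,\mathbb R^2).\tag{4}$$

### The basic computation

**Lemma 1.** *Let the $f_v$ be bounded and $u\in SBV^2(\mathbb R^2)$. For every bounded continuous $\varphi$,*
$$\int\varphi\,dF_h(u,\cdot)\to\int\varphi\,dF_0(u,\cdot)\qquad(h\to0).$$

*Proof.* Let $f$ be a bounded potential of type $(q,b)$, and let $w\in SBV^2(\mathbb R)$ have the finite jump set $J$. We claim that, for bounded continuous $\varphi$ on $\mathbb R$,
$$\frac1h\int\varphi(t)\,f\Big(\frac{w(t+h)-w(t)}{\sqrt h}\Big)dt\to\int\varphi\,q(w')\,dt+b\sum_{t\in J}\varphi(t).\tag{5}$$

Put $A_h=\bigcup_{t\in J}(t-h,t)$. For small $h$ these intervals are disjoint, and on them the argument of $f$ tends uniformly to infinity. So $A_h$ contributes $b\sum_J\varphi$ in the limit.

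Almost everywhere outside $A_h$, the argument of $f$ is $\sqrt h\,a_h(t)$, where $a_h(t)=\frac1h\int_t^{t+h}w'$. We have $\|a_h\|_2\le\|w'\|_2$ and $a_h\to w'$ in $L^2$. Moreover $\sqrt h\,|a_h(t)|\le\|w'\|_{L^2(t,t+h)}\to0$ uniformly in $t$. Hence
$$h^{-1}f(\sqrt h\,a_h)=q(a_h)+o(1)|a_h|^2\to q(w')\quad\text{in }L^1(\mathbb R).$$
Since $|A_h|\to0$, this proves (5).

The same splitting bounds the left side of (5) by $C(\#J+\|w'\|_2^2)$ for every $h$. Apply (5) to the slices of $u$ in each direction $v\in V$, and conclude by (S1) and dominated convergence. ∎

## 3. The lower bound

A long chain of bonds either contains a broken bond or obeys Jensen's inequality in the limit.

**Lemma 2.** *Let $f$ be a potential of type $(q,b)$ with $f\ge\delta m$ for some $\delta>0$. Along any sequence of tuples $(z_1,\dots,z_n)$ with $n\to\infty$ and $n^{-1/2}\sum_iz_i\to z$,*
$$\liminf\sum_if(z_i)\ge\min\{q(z),b\}.$$

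*Proof.* Pass to a subsequence realizing the lower limit, which we may assume is less than $b$. Since $f\to b$ at infinity, the $z_i$ are then uniformly bounded. Thus $f\ge\delta m$ gives $\sum|z_i|^2\le C$.

Given $\eta>0$, choose $r>0$ such that $f\ge q-\eta|\cdot|^2$ on the closed disc of radius $r$. Put $z_i'=z_i$ if $|z_i|\le r$, and $z_i'=0$ otherwise. Then $\sum|z_i-z_i'|\le C/r$, so $n^{-1/2}\sum z_i'\to z$. By convexity of $q$,
$$\sum f(z_i)+C\eta\ \ge\ \sum q(z_i')\ \ge\ q\Big(n^{-1/2}\sum z_i'\Big)\to q(z).$$
Let $\eta\to0$. ∎

**Proposition 3.** *Let the $f_v$ be any potentials, $u\in SBV^2(\mathbb R^2)$, and $U$ open. Let $w_\varepsilon:\mathbb R^2\to\mathbb R^2$ be measurable, with $w_\varepsilon\to u$ in $L^1(U)$ and $\limsup M_\varepsilon(w_\varepsilon,U)<\infty$. Then*
$$\liminf_{\varepsilon\to0}F_\varepsilon(w_\varepsilon,U)\ge F_0(u,U).$$

*Proof.* Replacing $f_v$ by $f_v+\delta m$ raises the left side by at most $C\delta$ and does not lower the right side. So we may assume $f_v\ge\delta m$. Then $q_v$ is positive definite, and $\min\{q_v,b_v\}$ is a bounded potential of the same type as $f_v$.

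Fix $\varphi\in C_c(U;[0,1])$ and $0<h<\operatorname{dist}(\operatorname{supp}\varphi,\mathbb R^2\setminus U)$. Put $n=\lfloor h/\varepsilon\rfloor$. Averaging over $n$ translates of $\varphi$ gives
$$F_\varepsilon(w_\varepsilon,U)\ge\frac\kappa h\sum_v\int\varphi(x)\sum_{i=0}^{n-1}f_v\big(\Delta_\varepsilon^vw_\varepsilon(x+i\varepsilon v)\big)\,dx .$$
The differences telescope:
$$n^{-1/2}\sum_{i=0}^{n-1}\Delta_\varepsilon^vw_\varepsilon(\cdot+i\varepsilon v)=\Delta^v_{n\varepsilon}w_\varepsilon\to\Delta_h^vu\quad\text{in }L^1(\operatorname{supp}\varphi).$$
Take a sequence $\varepsilon\to0$ that realizes the lower limit and along which this convergence holds a.e. Fatou's lemma and Lemma 2 give
$$\liminf_{\varepsilon\to0}F_\varepsilon(w_\varepsilon,U)\ge\frac\kappa h\sum_v\int\varphi\,\min\{q_v(\Delta_h^vu),b_v\}\,dx .$$
By Lemma 1, the right side tends to $\int\varphi\,dF_0(u,\cdot)$ as $h\to0$. Let $\varphi\uparrow1_U$. ∎

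**Proof of (i).** Extend $u$ by zero and take $f_v=W_v$. For $\eta>0$ let
$$U_\eta=\{x\in\tilde\Omega:\operatorname{dist}(x,\Omega)<\eta<\operatorname{dist}(x,\partial\tilde\Omega)\}.$$
By (2)–(4), Proposition 3 applies to $\bar u_\varepsilon$ on $U_\eta$.

For small $\varepsilon$, every bond contributing to $F_\varepsilon(\bar u_\varepsilon,U_\eta)$ has both ends in $\tilde\Omega$. By (1), the bonds in $\Omega$ contribute at most $\mathcal E_\varepsilon(u_\varepsilon)$. Any other contributing bond has an end in $D$. Both its ends are then clamped, so its strain $z$ is $O(\sqrt\varepsilon)$ and $\varepsilon^{-1}W_v(z)\le C$. The corresponding cells lie within $2\varepsilon$ of $D$, so these bonds contribute at most $C|U_\eta\cap D|+o(1)$. Hence
$$\liminf_{\varepsilon\to0}\mathcal E_\varepsilon(u_\varepsilon)\ge F_0(u,U_\eta\cap\overline\Omega)-C|U_\eta\cap D|,\tag{6}$$
with $C$ independent of $\eta$. As $\eta\to0$, the right side tends to $F_0(u,\tilde\Omega\cap\overline\Omega)$.

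On $\tilde\Omega\setminus\overline\Omega$, the function $u$ is the limit of the interpolations of $g_\varepsilon$, which are locally uniformly Lipschitz. So $u$ has no jumps there, and $F_0(u,\tilde\Omega\cap\overline\Omega)=\mathcal E(u)$. ∎

## 4. The upper bound

Choose $0<r<R$ with the following properties:

* Each $W_v$ is at most $2\beta$ on $\{|z|\le r\}\cup\{|z|\ge R\}$.
* $\chi(\mathrm{Id}+G)=0$ if $|Gv|\le r$ for all $v\in V$, and also if $|Gv|\ge R$ for some $v\in V$.

Define
$$\hat W_v(z)=\begin{cases}12\beta&\text{if }r<|z|<R,\\ W_v(z)&\text{otherwise.}\end{cases}$$
This is a bounded potential of the same type as $W_v$. Let $\hat{\mathcal E}_\varepsilon$ be $\mathcal E_\varepsilon$ with $\hat W_v$ in place of $W_v$. In this section $F_h$ and $F_0$ are formed with $f_v=\hat W_v$.

We first move the jumps on the Dirichlet boundary into $\Omega$ and those on the rest of the boundary out of $\overline\Omega$. We then sample on a shifted lattice, and finally pass from $\hat{\mathcal E}_\varepsilon$ to $\mathcal E^\chi_\varepsilon$.

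**Lemma 4 (moving the boundary).** *Under the assumptions of* (ii), *extend $u$ by $g$ to $\mathbb R^2$. There are $u^k\in SBV^2(\mathbb R^2)$, each equal to $g$ near $D$, such that*
$$u^k\to u\text{ in }L^1,\qquad\sup_kM_0(u^k,\mathbb R^2)<\infty,\qquad\limsup_kF_0(u^k,\overline\Omega)\le\mathcal E(u).$$

*Proof.* Since $\Omega$ is Lipschitz, we can cover $\overline\Omega$ by finitely many open discs $B_i$ and choose vectors $\xi_i$ such that $x+t\xi_i\in\Omega$ for $x\in\overline\Omega\cap2B_i$ and $0<t\le1$. Here $2B_i$ is the concentric disc of twice the radius. Take $\psi_i\in C_c^\infty(B_i;[0,1])$ with $\sum\psi_i>0$ on $\overline\Omega$, and put $X=\sum\psi_i\xi_i$. For all small $t>0$, uniformly in $x$,
$$x\in\overline\Omega\ \Rightarrow\ x+tX(x)\in\Omega,\qquad x-tX(x)\in\overline\Omega\ \Rightarrow\ x\in\Omega.\tag{7}$$
In both cases, start from the given point of $\overline\Omega$ and add the vectors $t\psi_i(x)\xi_i$ with $\psi_i(x)>0$ one at a time. There is at least one such $i$, and each step ends in $\Omega$.

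Let $\theta_k:\mathbb R^2\to[-1,1]$ be smooth, equal to $-1$ on $D$, and equal to $1$ where $\operatorname{dist}(\cdot,D)\ge1/k$. Put $\Phi_k=\mathrm{id}+t_k\theta_kX$, with $t_k>0$ so small that (7) holds and $\|\Phi_k-\mathrm{id}\|_{C^1}<1/k$. These maps are diffeomorphisms, and (7) gives
$$\Phi_k(D)\cap\overline\Omega=\emptyset,\qquad\Phi_k(\overline\Omega)\subset A_k:=\Omega\cup\{\operatorname{dist}(\cdot,D)<2/k\}.$$

The function $w=u-g$ vanishes outside $\Omega$, so it lies in $SBV^2(\mathbb R^2)$ by (S2). Put $u^k=g+w\circ\Phi_k$. Then $u^k=g$ near $D$. By (S3), $u^k\to u$ in $L^1$, $\nabla u^k\to\nabla u$ in $L^2$, and $M_0(u^k,\mathbb R^2)$ is bounded. In particular the bulk terms converge.

The map $\Phi_k$ sends $J_{u^k}\cap\overline\Omega$ into $J_w\cap A_k$. It distorts lengths and normals by $o(1)$, uniformly. So the upper limit of the surface terms is at most
$$\lim_k\ \kappa\beta\int_{J_w\cap A_k}\sum_v|v\cdot\nu_w|\,d\mathcal H^1=\kappa\beta\int_{J_w\cap(\Omega\cup D)}\sum_v|v\cdot\nu_w|\,d\mathcal H^1.$$
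Since $J_w\subset\overline\Omega$, the last domain of integration lies in $(J_u\cap\tilde\Omega)\cup Z$. As $\mathcal H^1(Z)=0$, the lemma follows. ∎

**Lemma 5 (sampling).** *Let $u\in SBV^2(\mathbb R^2)$ equal $g$ near $D$. There are $u_\varepsilon\in\mathcal A_g$, defined on all of $\varepsilon L$, such that $\bar u_\varepsilon\to u$ in $L^1(\mathbb R^2)$ and*
$$\limsup_{\varepsilon\to0}\hat{\mathcal E}_\varepsilon(u_\varepsilon)\le F_0(u,\overline\Omega),\qquad\limsup_{\varepsilon\to0}N_\varepsilon(u_\varepsilon)\le C\big(1+M_0(u,\mathbb R^2)\big),$$
*where $C$ does not depend on $u$.*

*Proof.* Fix a Borel representative of $u$ that equals $g$ everywhere near $D$. For $s\in H$ and $x\in\varepsilon L$, put $w^s_\varepsilon(x)=u(x+\varepsilon s)$. Write $\langle\cdot\rangle$ for the mean over $s\in H$. By (1), Fubini's theorem and Lemma 1,
$$\big\langle(F_\varepsilon+M_\varepsilon)(\bar w_\varepsilon^s,\mathbb R^2)\big\rangle=(F_\varepsilon+M_\varepsilon)(u,\mathbb R^2)\to(F_0+M_0)(u,\mathbb R^2).$$
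By continuity of translations,
$$\rho_\varepsilon:=\big\langle\|\bar w^s_\varepsilon-u\|_1\big\rangle\le\kappa\int_{2H}\|u(\cdot+\varepsilon t)-u\|_1\,dt\to0 .$$
Choose $\lambda_\varepsilon\to\infty$ with $\lambda_\varepsilon\rho_\varepsilon\to0$. For a suitable $s=s(\varepsilon)$, the function $w_\varepsilon=w^s_\varepsilon$ does no worse than the mean:
$$(F_\varepsilon+M_\varepsilon)(\bar w_\varepsilon,\mathbb R^2)+\lambda_\varepsilon\|\bar w_\varepsilon-u\|_1\le(F_0+M_0)(u,\mathbb R^2)+o(1).\tag{8}$$
Thus $\bar w_\varepsilon\to u$ in $L^1$ and $\limsup M_\varepsilon(\bar w_\varepsilon,\mathbb R^2)\le CM_0(u,\mathbb R^2)$.

Let $K$ be a closed neighbourhood of $\overline\Omega$. Proposition 3 gives lower bounds for $M_\varepsilon(\bar w_\varepsilon,\mathbb R^2)$ and for $F_\varepsilon(\bar w_\varepsilon,\mathbb R^2\setminus K)$. Subtracting them from (8) yields
$$\limsup\hat{\mathcal E}_\varepsilon(w_\varepsilon)\le\limsup F_\varepsilon(\bar w_\varepsilon,K)\le F_0(u,K).$$
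Letting $K\downarrow\overline\Omega$, we may replace the right side by $F_0(u,\overline\Omega)$.

Now put $u_\varepsilon=g$ at clamped atoms and $u_\varepsilon=w_\varepsilon$ elsewhere. For small $\varepsilon$ we have $w_\varepsilon(x)=g(x+\varepsilon s)$ at the clamped atoms and their neighbours. So values change by $O(\varepsilon)$, and each affected bond has strain $O(\sqrt\varepsilon)$. Such a bond contributes $O(\varepsilon^2)$ to $M_\varepsilon$ and to $\hat{\mathcal E}_\varepsilon$, with constants independent of $u$.

There are $O(\varepsilon^{-2})$ affected bonds. Only $o(\varepsilon^{-2})$ of them are in $\Omega$, since those lie within $2\varepsilon$ of the null set $\partial\Omega$. Hence $M_\varepsilon$ rises by at most $C$, and $\hat{\mathcal E}_\varepsilon$ by $o(1)$. The bound on $N_\varepsilon$ follows from (4). ∎

**Lemma 6 (detaching atoms).** *Let $\operatorname{Lip}(g)\sqrt\varepsilon\le r$. For every $u\in\mathcal A_g$ there is $u'\in\mathcal A_g$ with*
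$$\mathcal E^\chi_\varepsilon(u')\le\hat{\mathcal E}_\varepsilon(u),\qquad\|u'-u\|_\infty\le3R\sqrt\varepsilon,\qquad N_\varepsilon(u')\le N_\varepsilon(u)+\frac{\hat{\mathcal E}_\varepsilon(u)}{2\beta}.$$

*Proof.* Call a bond in $\Omega$ *bad* if its strain satisfies $r<|z|<R$. A bond with two clamped ends has $|z|\le r$, so every bad bond has an unclamped end.

While there is a bad bond, take an unclamped end $x$ of it. Move $u(x)$ by at most $3R\sqrt\varepsilon$ to a point at distance at least $R\sqrt\varepsilon$ from the current values at all six neighbours. Such a point exists because, by area, six discs of radius $1$ cannot cover a disc of radius $3$.

After the move, all bonds at $x$ have $|z|\ge R$. So the number of bad bonds decreases, no new bad bond appears, and $x$ is never moved again. The bonds at $x$ contributed at least $12\beta\varepsilon$ to $\hat{\mathcal E}_\varepsilon$ before the move, and they contribute at most $6\cdot2\beta\varepsilon$ after it. Hence $\hat{\mathcal E}_\varepsilon$ does not increase.

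The process ends at some $u'$ without bad bonds. By the choice of $r$ and $R$, the penalty vanishes on every triangle in $\Omega$. Therefore
$$\mathcal E^\chi_\varepsilon(u')=\hat{\mathcal E}_\varepsilon(u')\le\hat{\mathcal E}_\varepsilon(u).$$
The number of moves is at most the initial number of bad bonds, hence at most $\hat{\mathcal E}_\varepsilon(u)/(12\beta\varepsilon)$. Each move affects at most six triangles and so raises $N_\varepsilon$ by at most $6\varepsilon$. ∎

**Proof of (ii).** Apply Lemma 5 to each $u^k$ from Lemma 4, obtaining $u^k_\varepsilon\in\mathcal A_g$. The bound on $\limsup_\varepsilon N_\varepsilon(u_\varepsilon^k)$ is uniform in $k$. If $k(\varepsilon)\to\infty$ slowly enough, then $u_\varepsilon=u_\varepsilon^{k(\varepsilon)}$ satisfies
$$\bar u_\varepsilon\to u\text{ in }L^1,\qquad N_\varepsilon(u_\varepsilon)\le C,\qquad\limsup\hat{\mathcal E}_\varepsilon(u_\varepsilon)\le\mathcal E(u).$$
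Lemma 6 gives $u'_\varepsilon\in\mathcal A_g$ with $\limsup\mathcal E^\chi_\varepsilon(u_\varepsilon')\le\mathcal E(u)$. By (2) and (3), $u'_\varepsilon\to u$. Since $\chi\ge0$, part (i) gives $\liminf\mathcal E^\chi_\varepsilon(u_\varepsilon')\ge\mathcal E(u)$. ∎

This completes the proof of the Theorem.

## 5. The condition on the Dirichlet boundary is necessary

Lipschitz domains with $\mathcal H^1(Z)>0$ exist. Let $K\subset[\frac14,\frac34]$ be a Cantor set of positive length, and put
$$\Omega=(0,1)\times(-1,0),\qquad\tilde\Omega=\{0<x_1<1,\ -1<x_2<\operatorname{dist}(x_1,K)\}.$$
Atoms are clamped along the whole top side of $\Omega$. However, $\mathcal E$ does not charge a crack along $K\times\{0\}\subset Z$. The same defect occurs whenever $Z$ has positive length.

**Proposition 7.** *Suppose $\mathcal H^1(Z)>0$, and let $g=0$ and $u=e_11_\Omega$. There is $c>0$ such that*
$$\liminf_{\varepsilon\to0}\mathcal E_\varepsilon(u_\varepsilon)\ge\mathcal E(u)+c$$
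*whenever $u_\varepsilon\in\mathcal A_0$ and $u_\varepsilon\to u$.*

*Proof.* Pass to a sequence that realizes the lower limit and along which $\bar u_\varepsilon\to e_1$ a.e. in $\Omega$.

*Step 1: a strip next to $Z$.* At $\mathcal H^1$-a.e. $p\in Z$, the boundary $\partial\Omega$ has a tangent line with outer normal $\nu(p)$, and $Z$ has density one in $\partial\Omega$. At such a point, some $v\in\pm V$ satisfies $0<v\cdot\nu(p)<1$. Then $p-sv\in\Omega$ for all small $s>0$.

Hence there are a fixed $v$, a number $h_0>0$ and a compact set $Y\subset Z$ of such points with
$$\mathcal H^1(Y)>0,\qquad 0<v\cdot\nu<1\text{ on }Y,\qquad Y-(0,h_0]v\subset\Omega .$$
Replacing $V$ by $-V$ changes no energy, so we may assume $v\in V$. The segments $p-(0,h_0]v$, $p\in Y$, are disjoint because none contains a point of $Y$. For $h\le h_0$, the set $S_h=Y-(0,h)v$ therefore has area $ah$, where $a=\int_Yv\cdot\nu\,d\mathcal H^1>0$.

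*Step 2: chains starting in the strip end at clamped atoms.* Let $x=p-sv\in S_h$. Let $x_0$ be the atom whose cell contains $x$, and put $x_i=x_0+i\varepsilon v$. Let $x_n$ be the last atom before this walk first leaves $\Omega$.

The walk stays within $\varepsilon$ of the line $p+\mathbb Rv$. The segment $[x,p)$ lies in $\Omega$ and is transversal to the tangent at $p$. Hence $x_n=p+O(\varepsilon)$ and $n\varepsilon\to s$.

Since $x_n\in\Omega$ and $x_{n+1}\notin\Omega$, the distance from $x_n$ to the tangent is at most $(v\cdot\nu(p)+o(1))\varepsilon$. By the density property, every point of the tangent within $O(\varepsilon)$ of $p$ is within $o(\varepsilon)$ of $Z\subset D$. As $v\cdot\nu(p)<1$, the atom $x_n$ is clamped for small $\varepsilon$. So $u_\varepsilon(x_n)=0$.

*Step 3: the extra energy.* Fix $\delta,\eta>0$ and $h\le\min\{h_0,\delta/\beta,\eta/2\}$. For a.e. $x\in S_h$, the strains $z_i$ of the $n$ bonds in Step 2 satisfy $n^{-1/2}\sum z_i\to-e_1/\sqrt s$. Lemma 2 gives
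$$\liminf\sum_i(W_v+\delta m)(z_i)\ge\min\{\delta/s,\beta\}=\beta.$$

On the cell of an atom $y$, let $\sigma_\varepsilon$ equal $(W_v+\delta m)(\Delta^v_\varepsilon u_\varepsilon(y))$ if $(y,y+\varepsilon v)$ is a bond in $\Omega$, and $0$ otherwise. For small $\varepsilon$, the sum above is at most $\sum_{0\le i<\lfloor h/\varepsilon\rfloor}\sigma_\varepsilon(x+i\varepsilon v)$. Integrating over $S_h$ and using Fatou's lemma, we obtain
$$\liminf\frac\kappa\varepsilon\int_{\{\operatorname{dist}(\cdot,Y)<h\}}\sigma_\varepsilon\,dx\ge\frac\kappa h\,|S_h|\,\beta=\kappa a\beta .$$

The term $\delta m$ contributes at most $C\delta$ to the left side. Indeed, $N_\varepsilon(u_\varepsilon)$ is bounded, and only $O(1/\varepsilon)$ bonds in $\Omega$ are not edges of a triangle in $\tilde\Omega$. So the bonds in $\Omega$ that start within $h+\varepsilon$ of $Y$ carry energy at least $\kappa a\beta-C\delta-o(1)$.

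Since $Y\subset\partial\tilde\Omega$ and $h\le\eta/2$, for small $\varepsilon$ none of these bonds was used in deriving (6). We may therefore add $\kappa a\beta-C\delta$ to the right side of (6). Letting $\delta,\eta\to0$ proves the claim with $c=\kappa a\beta$. ∎
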